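\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\title{\textbf{Large deviations for the empirical flow and the currents of open zero-range processes with bounded jump rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Here we compute the large deviations of particle flows for zero-range processes (Jackson networks) with bounded jump rates on an arbitrary finite graph with reservoirs, including the congested regime, where a fluctuation is carried by condensates. This problem was raised in [J. Stat. Mech. P08003 (2005)] and [J. Stat. Phys. 140, 819--845 (2010)]. For a deterministic initial state and nondecreasing rates, we prove the joint large deviation principle for the flows along all edges, with a convex rate function in closed form. For the stationary process and arbitrary convergent rates, we show that the scaled cumulant generating function of the current across any cut is the maximum of finitely many explicit functions, and we obtain the full large deviation principle for reservoir currents. As applications, the Gallavotti--Cohen symmetry is shown to fail on every bond of every driven, partially asymmetric chain, and an internal current is shown to have non-convex large deviations, even at equilibrium.
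\end{abstract}

\section{Introduction}

Zero-range processes, in which a particle leaves a site at a rate depending only on the occupation of that site, are among the basic models of nonequilibrium statistical mechanics \cite{Spitzer}. They have been used to describe traffic, granular flow, and condensation \cite{EH}. When coupled to particle reservoirs, they are the same objects as the open Jackson networks of queueing theory \cite{Jackson,Kelly}. A station with finitely many servers corresponds to a jump rate that is nondecreasing and bounded.

The large deviations of time-integrated currents play a central role for such systems, in particular through the Gallavotti--Cohen symmetry \cite{GC,LS}. For Markov chains on a countable space, Bertini et al.\ \cite{BFG} proved a large deviation principle (LDP) for the empirical flow under compactness conditions, which cannot hold when the rates are bounded and the space is infinite. For the open zero-range chain, Harris, R\'akos, and Sch\"utz \cite{HRS05} computed the scaled cumulant generating function (SCGF) of the current from a product eigenvector. The answer coincides with that for independent particles, and it has been extended to general graphs \cite{CCGT,GH}. However, it was observed in \cite{HRS05} that for bounded rates this answer is valid only in a limited range. Beyond that range, some sites hold a number of particles proportional to the observation time. Such piles are called instantaneous condensates, and the corresponding regime is called congested.

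Much less is known about the congested regime. Exact solutions were found for the totally asymmetric chain with constant rates \cite{HRS05} and for a single site \cite{HRS06,RH,CCGT}, where the Gallavotti--Cohen symmetry was shown to break down. For several sites, R\'akos and Harris \cite{RH} proposed a heuristic reduction to one site, which becomes more involved as the system grows, and Hirschberg et al.\ \cite{HMS} studied the conditioned dynamics. Chernyak et al.\ \cite{CCGT} posed the problem for general networks and discussed the onset of congestion. In queueing theory, sample path LDPs are available for the queue lengths of single-server Jackson networks \cite{DE,AD,IR,Puh}. They identify a local cost and leave a variational problem over paths, with a discontinuous integrand, to be solved. To our knowledge, no formula covering the congested regime has been proved for general networks, or even for the partially asymmetric chain of arbitrary length.

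Here we give such formulas for every finite network. Our first result concerns a deterministic initial state. We prove the joint LDP for the flows along all edges, and show that the rate function is the cost of independent Poisson flows minus one explicit term for each site. The proof reverses time: instead of building condensates, we let an auxiliary network drain them, so that the optimal path never has to be found. The use of time reversal and fluid limits for rare events in queues goes back to work on buffer overflow \cite{AHT,MR}.

Our second result concerns the stationary process, where condensates may also be present initially. The rates need not be monotone, so the condensing rates $1+b/n$ are included. We show that the SCGF of the current across any cut is a maximum, over the possible sets of condensed sites, of explicit expressions in the hitting probabilities of a single particle. For the current exchanged with a set of reservoirs, we deduce the full LDP. For a general cut, we obtain the decay rate at every slope of the SCGF. We do not identify the rate in the finitely many intervals of currents that correspond to its corners, but we prove that the Legendre transform can be the wrong answer there.

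Section \ref{sec:pre} introduces the model, the empirical flow, and the currents. Section \ref{sec:main} states the three theorems and applies them to one-dimensional chains. The theorems are proved in Sections \ref{sec:flow}, \ref{sec:scgf}, and \ref{sec:ldp}, and the non-convexity is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Open zero-range processes}

Let $V$ be a finite set, partitioned into a nonempty set $S$ of \emph{sites} and a nonempty set $R$ of \emph{reservoirs}. Let $P=(p_{xy})_{x,y\in V}$ be a stochastic matrix. Each site $x$ carries a function $g_x:\NN\to[0,\infty)$ with $g_x(0)=0$, and each reservoir $x$ carries a constant $\mu_x\ge0$. For a configuration $\eta\in\NN^S$, we write $g_x(\eta)=g_x(\eta_x)$ if $x\in S$ and $g_x(\eta)=\mu_x$ if $x\in R$. Let $e_x$ be the unit vector at $x$ if $x\in S$, and let $e_x=0$ if $x\in R$. The $\ell^1$-norm is denoted by $|\cdot|$ and the positive part by $(\cdot)_+$.

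\begin{definition}
The \emph{open zero-range process} $(\eta(t))_{t\ge0}$ is the Markov process on $\NN^S$ in which a jump along $(x,y)\in V\times V$ occurs at rate $g_x(\eta)p_{xy}$ and changes $\eta$ into $\eta^{xy}=\eta-e_x+e_y$.
\end{definition}

A trajectory records the pair $(x,y)$ used by each jump, so loops are allowed. The law of the process started from $\eta$ is denoted by $\PP_\eta$. The following two assumptions are in force everywhere.

\begin{assumption}\label{ass:rates}
For each $x\in S$, we have $g_x(n)>0$ for $n\ge1$, and $g_x(n)\to\mu_x\in(0,\infty)$ as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:open}
In the directed graph with edge set $E=\{(x,y):\mu_xp_{xy}>0\}$, every site can be reached from $R$, and $R$ can be reached from every site.
\end{assumption}

Since $R$ can be reached from every site, the restriction $P_S$ of $P$ to $S\times S$ has spectral radius less than one. Hence the traffic equations
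\begin{equation*}
\alpha_y=\sum_{x\in V}\alpha_xp_{xy}\quad(y\in S),\qquad \alpha_y=\mu_y\quad(y\in R)
\end{equation*}
have a unique solution $\alpha$, which is positive on $S$. For any $\phi$ that is positive on $S$, set
\begin{equation}\label{eq:m}
m(\eta)=\prod_{x\in S}\prod_{n=1}^{\eta_x}\frac{\mu_x}{g_x(n)},\qquad
\nu_\phi(\eta)=m(\eta)\prod_{x\in S}\Big(\frac{\phi_x}{\mu_x}\Big)^{\eta_x}.
\end{equation}
Assumption \ref{ass:rates} gives $\log m(\eta)=o(|\eta|)$ as $|\eta|\to\infty$. Thus $\nu_\phi$ has finite total mass $|\nu_\phi|$ whenever $\phi<\mu$ on $S$.

\subsection{Empirical flow and currents}

Let $N_t(x,y)$ be the number of jumps along $(x,y)$ up to time $t$. The \emph{empirical flow} is $Q_t=N_t/t$. It takes values in the space $[0,\infty)^E$ of \emph{flows}, which are extended by zero outside $E$. The outflow and the inflow of a flow $Q$ at $x$ are
\begin{equation*}
Q^+(x)=\sum_{y}Q(x,y),\qquad Q^-(x)=\sum_yQ(y,x).
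\end{equation*}
For $y\in S$ we have $\eta_y(t)-\eta_y(0)=N_t^-(y)-N_t^+(y)$. If $v:V\to\RR$ vanishes on $R$, then
\begin{equation}\label{eq:parts}
\sum_{x,y}Q(x,y)(v_y-v_x)=\sum_{y\in S}v_y\big(Q^-(y)-Q^+(y)\big).
\end{equation}
For a set $A\subset V$, the \emph{current across the cut} from $A$ to $V\setminus A$ is
\begin{equation*}
J_t=j_A(N_t),\qquad\text{where}\quad j_A(Q)=\sum_{x\in A,\,y\notin A}\big(Q(x,y)-Q(y,x)\big).
\end{equation*}
If $A\subset R$, then $J_t$ is the net number of particles supplied by the reservoirs in $A$, and we call it a \emph{reservoir current}.

\section{Main results}\label{sec:main}

\subsection{Conditions on the rates}

The two types of initial state need different conditions. The first is used for a deterministic initial state. It holds for all nondecreasing rates, and hence for all networks of stations with finitely many servers.

\begin{condition}\label{con:below}
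We have $g_x(n)\le\mu_x$ for all $x\in S$ and $n\ge1$.
\end{condition}

The second is the usual stability condition.

\begin{condition}\label{con:stable}
We have $\alpha_x<\mu_x$ for all $x\in S$.
\end{condition}

Under Condition \ref{con:stable}, the stationary distribution is $\pi=\nu_\alpha/|\nu_\alpha|$. Moreover, the time reversal of the stationary process is the stationary zero-range process with the same site rates $g_x$, with reservoir rates $(\alpha P)_y$, $y\in R$, and with routing matrix $\hat p_{yx}=\alpha_xp_{xy}/(\alpha P)_y$ \cite[Chapter 2]{Kelly}. Here and below, the row of a reservoir with rate zero is chosen arbitrarily.

\subsection{Joint LDP for the empirical flow}

For $a\ge0$ and $b>0$, let $\Phi(a,b)=a\log(a/b)-a+b$, with $0\log0=0$. Let $\mathcal D$ be the set of flows with $Q^-(x)\ge Q^+(x)$ for all $x\in S$, and define
\begin{equation}\label{eq:I}
I(Q)=\begin{cases}\displaystyle\sum_{(x,y)\in E}\Phi\big(Q(x,y),\mu_xp_{xy}\big)-\sum_{x\in S}\Phi\big(Q^-(x)\wedge\mu_x,\mu_x\big),&Q\in\mathcal D,\\[2mm]
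\infty,&\text{otherwise}.\end{cases}
\end{equation}
Let $\mathcal K$ be the set of $\phi\in\RR^V$ with $0<\phi\le\mu$ on $S$ and $\phi=\mu$ on $R$. For $\theta\in\RR^E$ and $\phi\in\mathcal K$, put $b_y=\sum_{x:(x,y)\in E}\phi_xp_{xy}e^{\theta_{xy}}$ and
\begin{equation}\label{eq:Lambda}
\Lambda(\theta,\phi)=\sum_{y\in S}\mu_y\Big(\frac{b_y}{\phi_y}-1\Big)_++\sum_{y\in R}(b_y-\mu_y),\qquad
\Lambda(\theta)=\inf_{\phi\in\mathcal K}\Lambda(\theta,\phi).
\end{equation}
The next theorem, proved in Section \ref{sec:flow}, does not require stability.

\begin{theorem}\label{thm:flow}
Suppose that Condition \ref{con:below} holds, and fix $\eta\in\NN^S$. Under $\PP_\eta$, the law of $Q_t$ satisfies an LDP with speed $t$ and with good and convex rate function $I$. Moreover,
\begin{equation*}
\lim_{t\to\infty}\frac1t\log\EE_\eta\, e^{\langle\theta,N_t\rangle}=\Lambda(\theta),\qquad\theta\in\RR^E.
\end{equation*}
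\end{theorem}

\begin{remark}
If $Q^-=Q^+\le\mu$ on $S$, then $I(Q)$ does not depend on the site rates. This is the uncongested regime of \cite{HRS05,CCGT,GH}. For balanced flows, costs of the type \eqref{eq:I} also appear in the local rate functions of \cite{AD,Puh}. The point of the theorem is that the single expression \eqref{eq:I}, with the \emph{inflow} in the last term, accounts for all ways of creating condensates in the course of time. Note also that \eqref{eq:Lambda} is a convex minimization in the $|S|$ variables $\log\phi_x$.
\end{remark}

\subsection{Currents in the stationary state}

Assume Condition \ref{con:stable} and fix $A\subset V$. For $R\subset B\subset V$ and $x,y\in B$, let $p^B_{xy}$ be the probability that the Markov chain with transition matrix $P$, started from $x$, is at $y$ at its first return to $B$. For $\lambda\ge0$, define
\begin{equation}\label{eq:H}
\zeta_x=\begin{cases}1,&x\in A\cap R,\\ e^\lambda\wedge(\mu_x/\alpha_x),&x\in A\cap S,\\ e^\lambda,&x\notin A,\end{cases}
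\qquad
H_B(\lambda)=\sum_{x,y\in B}\mu_x\,p^B_{xy}\Big(\frac{\zeta_y}{\zeta_x}-1\Big),
\end{equation}
and let $W=R\cup\{x\in S:\mu_x/\alpha_x<e^\lambda\}$. The next theorem is proved in Section \ref{sec:scgf}.

\begin{theorem}\label{thm:scgf}
Suppose that Condition \ref{con:stable} holds. For every $A\subset V$ and $\lambda\ge0$,
\begin{equation}\label{eq:Psi}
\Psi(\lambda):=\lim_{t\to\infty}\frac1t\log\EE_\pi\, e^{\lambda J_t}=\max_{R\subset B\subset V}H_B(\lambda),
\end{equation}
and the maximum is attained at a subset of $W$.
\end{theorem}

Replacing $A$ by $V\setminus A$ changes the sign of $J_t$, so the theorem gives $\Psi$ on the whole real line. The term $B=R$ is the formula for independent particles. The other terms describe condensates at the sites of $B$. In the strategy that attains the maximum, those in $A$ are present initially and are used up, while those outside $A$ grow.

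Between consecutive values of $\log(\mu_x/\alpha_x)$, each $H_B$ has the form $c_1e^\lambda+c_2e^{-\lambda}+c_3$. Hence $\Psi$ consists of finitely many pieces of this form, and has finitely many corners. Let $\Psi^*(j)=\sup_\lambda\{\lambda j-\Psi(\lambda)\}$. The next theorem is proved in Section \ref{sec:ldp}.

\begin{theorem}\label{thm:ldp}
Suppose that Condition \ref{con:stable} holds.
\begin{itemize}
\item[(a)] For every $A\subset V$, the law of $J_t/t$ under $\PP_\pi$ satisfies the LDP upper bound with rate function $\Psi^*$. If $\Psi$ is differentiable at $\lambda$ and $j=\Psi'(\lambda)$, then for every $\epsilon>0$,
\begin{equation}\label{eq:local}
\liminf_{t\to\infty}\frac1t\log\PP_\pi\big(|J_t/t-j|<\epsilon\big)\ge-\Psi^*(j).
\end{equation}
\item[(b)] If $A\subset R$, then the law of $J_t/t$ under $\PP_\pi$ satisfies the full LDP with good and convex rate function $\Psi^*$.
\end{itemize}
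\end{theorem}

\subsection{Examples}

\subsubsection{The partially asymmetric chain}

Let $S=\{1,\dots,L\}$ and $R=\{0,L+1\}$. Suppose that only nearest neighbour jumps occur, and that the limiting rates
\begin{equation*}
r_x=\mu_xp_{x,x+1}\quad(0\le x\le L),\qquad \ell_x=\mu_xp_{x,x-1}\quad(1\le x\le L+1)
\end{equation*}
are positive. With homogeneous bulk rates, this is the model of \cite{HRS05,HRS06,RH}. Let $f_x=\alpha_x/\mu_x$, so that $f_0=f_{L+1}=1$. By the traffic equations, the mean current $\bar j=r_xf_x-\ell_{x+1}f_{x+1}$ does not depend on $x$. For $x<y$, set
\begin{equation*}
r_{xy}=\Big(\sum_{i=x}^{y-1}\frac{\ell_{x+1}\cdots\ell_i}{r_x\cdots r_i}\Big)^{-1},\qquad
\ell_{xy}=r_{xy}\,\frac{\ell_{x+1}\cdots\ell_y}{r_x\cdots r_{y-1}}.
\end{equation*}
Take $A=\{0,\dots,k\}$ with $0\le k\le L$, so that $J_t$ is the current across the bond $(k,k+1)$.

\begin{proposition}\label{prop:chain}
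Suppose that $f_x<1$ for all $x\in S$.
\begin{itemize}
\item[(a)] For $\lambda\ge0$,
\begin{equation}\label{eq:chain}
\Psi(\lambda)=\max_{\substack{x\le k<y\\ f_xe^\lambda\ge1}}\Big\{\bar j\Big(\frac1{f_x}-1\Big)+r_{xy}\big(f_xe^\lambda-1\big)+\ell_{xy}\Big(\frac1{f_xe^{\lambda}}-1\Big)\Big\}.
\end{equation}
The formula for $\lambda\le0$ is obtained by reflecting the chain.
\item[(b)] Let $F=\log(r_{0,L+1}/\ell_{0,L+1})$. If $\bar j\ne0$, then for every bond the Gallavotti--Cohen symmetry $\Psi(\lambda)=\Psi(-F-\lambda)$ fails for all large $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $x<y$ are consecutive points of $B$, the gambler's ruin formula gives $\mu_xp^B_{xy}=r_{xy}$ and $\mu_yp^B_{yx}=\ell_{xy}$. Thus $H_B$ is the sum, over consecutive pairs, of $r_{xy}(\zeta_y/\zeta_x-1)+\ell_{xy}(\zeta_x/\zeta_y-1)$. Multiplying $\bar j=r_if_i-\ell_{i+1}f_{i+1}$ by the $i$th term of the sum defining $r_{xy}$ and summing over $i$, we get
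\begin{equation}\label{eq:jbar}
r_{xy}f_x-\ell_{xy}f_y=\bar j.
\end{equation}
By Theorem \ref{thm:scgf}, it suffices to consider sets $B$ such that $f_xe^\lambda\ge1$, and hence $\zeta_x=1/f_x$, for all $x\in B\cap A$. A pair to the right of the bond contributes zero. By \eqref{eq:jbar}, a pair to the left contributes $\bar j(1/f_y-1/f_x)$, and these terms telescope. Adding the pair that straddles the bond gives \eqref{eq:chain}.

(b) Let $\kappa=\max_{x\le k<y}r_{xy}f_x$. By (a) and \eqref{eq:jbar}, as $\lambda\to\infty$ we have $e^{-\lambda}\Psi(\lambda)\to\kappa$ and $e^{-\lambda}\Psi(-F-\lambda)\to e^F(\kappa-\bar j)$. Since $\bar j=r_{0,L+1}-\ell_{0,L+1}\ne0$, these limits agree only if $\kappa=r_{0,L+1}$. If $k<L$, then $\kappa\ge r_{0,k+1}>r_{0,L+1}$. If $k=L$, then $\kappa\ge r_Lf_L=\bar j+\ell_{L+1}>\bar j+\ell_{0,L+1}=r_{0,L+1}$.
\end{proof}

\subsubsection{Two sites at equilibrium}\label{sec:two}

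In the chain above, take $L=2$, $k=1$, $\mu_0=\mu_3=1/2$, and, for $x=1,2$, take $p_{x,x\pm1}=1/2$ and $g_x(n)=2$ for all $n\ge1$. The process is reversible and $f_1=f_2=1/2$. For $w=e^\lambda\ge2$, the value of $H_B$ depends only on whether $B$ contains zero, one, or two sites. It equals, respectively,
\begin{equation*}
h_0(\lambda)=\frac{(w-1)^2}{6w},\qquad h_1(\lambda)=\frac{(w-1)(w-2)}{4w},\qquad h_2(\lambda)=\frac{(w-2)^2}{2w}.
\end{equation*}
At $\lambda_c=\log\big((5+\sqrt3)/2\big)$ we have $h_0=h_2>h_1$ and $h_0'<h_2'$. So the formula for independent particles ceases to hold at $w\approx3.37$, where two condensates appear together. A single condensate would become favourable only at $w=4$. The following proposition, proved in Appendix \ref{app}, shows that Theorem \ref{thm:ldp}(b) does not extend to all cuts.

\begin{proposition}\label{prop:nonconvex}
In this example, for every $j$ with $h_0'(\lambda_c)<j<h_2'(\lambda_c)$,
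\begin{equation*}
\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log\PP_\pi\big(|J_t/t-j|<\epsilon\big)<-\Psi^*(j).
\end{equation*}
In particular, $J_t/t$ satisfies no LDP with a convex rate function under $\PP_\pi$.
\end{proposition}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

\subsection{Exponential martingales and exponential tightness}

The total jump rate is at most $\Gamma=\sup_\eta\sum_xg_x(\eta)<\infty$. Hence, for every initial state, $|N_t|$ is stochastically dominated by a Poisson variable with mean $\Gamma t$. In particular, $Q_t$ is exponentially tight.

For any bounded function $U(\eta,x,y)$, the process
\begin{equation}\label{eq:mart}
\exp\Big\{\sum_{x,y}\int_0^tU(\eta(s-),x,y)\,dN_s(x,y)-\sum_{x,y}\int_0^tg_x(\eta(s))p_{xy}\big(e^{U(\eta(s),x,y)}-1\big)ds\Big\}
\end{equation}
is a martingale with mean one. It is the density on $[0,t]$ of the process whose rates are multiplied by $e^U$.

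\subsection{A fluid limit}

Both lower bounds in this paper rest on the next lemma, a variant of the fluid limit for Jackson networks \cite{CM}. It identifies the total flows without describing the path.

\begin{lemma}\label{lem:fluid}
Let $R\subset B\subset V$, and let $u\in\RR^V$ satisfy $0\le u\le\mu$, with $u=\mu$ on $B$. Let $q,q'\in[0,\infty)^S$ satisfy
\begin{equation*}
q'_y=q_y+(uP)_y-u_y,\qquad y\in S.
\end{equation*}
Suppose that $q_y,q'_y>0$ for $y\in B\cap S$, and that $q_y'=0$ for $y\notin B$. Then under $\PP_{\lfloor tq\rfloor}$, in probability as $t\to\infty$,
\begin{equation*}
\frac1t\int_0^tg_x(\eta(s))\,ds\to u_x,\qquad Q_t(x,y)\to u_xp_{xy},\qquad\frac{\eta(t)}t\to q'.
\end{equation*}
\end{lemma}

\begin{proof}
Let $G_x(s)=\int_0^sg_x(\eta(s'))\,ds'$ and $D_x(s)=G_x(s)-u_xs$. Note that $D_x=0$ for $x\in R$. The martingales $N_s(x,y)-p_{xy}G_x(s)$ have variance at most $\Gamma s$. By Doob's inequality, with probability tending to one they are all bounded by $t^{2/3}$ on $[0,t]$. We work on this event, and $o(t)$ stands for a deterministic bound that is uniform in $s\le t$. For $y\in S$,
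\begin{equation}\label{eq:balance}
\eta_y(s)=(t-s)q_y+sq_y'+\sum_{x\in S}D_x(s)p_{xy}-D_y(s)+o(t).
\end{equation}
It suffices to show that $D_y(t)=o(t)$ for all $y\in S$.

Let $\Delta_y=\sup_{s\le t}(-D_y(s))\ge0$. Given $s\le t$, let $s_0$ be the supremum of the times in $[0,s]$ at which $\eta_y\le\sqrt t$, with $s_0=0$ if there are none. On $(s_0,s]$ we have $g_y\ge\mu_y-o(1)\ge u_y-o(1)$, and so $-D_y(s)\le-D_y(s_0)+o(t)$. If $s_0=0$, then $D_y(s_0)=0$. Otherwise $\eta_y(s_0)\le\sqrt t+1$, and \eqref{eq:balance} gives $-D_y(s_0)\le\sum_{x\in S}\Delta_xp_{xy}+o(t)$. Thus $\Delta\le\Delta P_S+o(t)$. Since $P_S$ is nonnegative with spectral radius less than one, $\Delta=o(t)$.

Let $T$ be the minimum of $t$ and the first time at which $\eta_y\le\sqrt t$ for some $y\in B\cap S$. For $y\in B\cap S$, we have $g_y=u_y+o(1)$ before $T$, so $D_y(T)=o(t)$. Then \eqref{eq:balance} and $\Delta=o(t)$ give $\eta_y(T)\ge t(q_y\wedge q_y')-o(t)$. Hence, for large $t$, we have $T=t$ and $D_y(t)=o(t)$ on $B\cap S$. For $y\notin B$, we use $\eta_y(t)\ge0$ and $q'_y=0$ in \eqref{eq:balance} to get $D_y(t)\le\sum_{x\in S}D_x(t)p_{xy}+o(t)$. Altogether $D(t)_+\le D(t)_+P_S+o(t)$, and so $D(t)_+=o(t)$.
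\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:super}
Suppose that Condition \ref{con:below} holds. If $\phi\in\mathcal K$ and $\phi<\mu$ on $S$, then for all $\theta$, $\eta$, and $t\ge0$,
\begin{equation*}
\EE_\eta\,e^{\langle\theta,N_t\rangle}\le\frac{|\nu_\phi|}{\nu_\phi(\eta)}\,e^{t\Lambda(\theta,\phi)}.
\end{equation*}
\end{lemma}

\begin{proof}
The left side equals $e^{t\mathcal L_\theta}1(\eta)$, where $\mathcal L_\theta$ is the bounded operator
\begin{equation*}
\mathcal L_\theta f(\eta)=\sum_{(x,y)\in E}g_x(\eta)p_{xy}\big(e^{\theta_{xy}}f(\eta^{xy})-f(\eta)\big).
\end{equation*}
A jump along $(x,y)$ that ends in $\xi$ starts from $\xi^{yx}$. By \eqref{eq:m}, $\nu_\phi(\xi^{yx})g_x(\xi^{yx})$ equals $\nu_\phi(\xi)\phi_xg_y(\xi)/\phi_y$ if $y\in S$, both being zero when $\xi_y=0$. It equals $\nu_\phi(\xi)\phi_x$ if $y\in R$. Therefore
\begin{equation*}
(\nu_\phi\mathcal L_\theta)(\xi)=\nu_\phi(\xi)\Big[\sum_{y\in S}g_y(\xi)\Big(\frac{b_y}{\phi_y}-1\Big)+\sum_{y\in R}(b_y-\mu_y)\Big]\le\Lambda(\theta,\phi)\,\nu_\phi(\xi).
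\end{equation*}
The matrix $\mathcal L_\theta+\Gamma$ is nonnegative, so this inequality can be iterated in the exponential series. We obtain $\nu_\phi e^{t\mathcal L_\theta}\le e^{t\Lambda(\theta,\phi)}\nu_\phi$, and the lemma follows by comparing total masses.
\end{proof}

Since $\sum_{(x,y)\in E}(\mu_xp_{xy}-Q(x,y))=\sum_{y\in V}(\mu_y-Q^-(y))$, for $Q\in\mathcal D$ we may rewrite \eqref{eq:I} as
\begin{equation}\label{eq:I2}
I(Q)=\sum_{(x,y)\in E}Q(x,y)\log\frac{Q(x,y)}{\mu_xp_{xy}}+\sum_{y\in S}\chi_y(Q^-(y))+\sum_{y\in R}\big(\mu_y-Q^-(y)\big),
\end{equation}
where $\chi_y(a)=a\log(\mu_y/a)$ for $a\le\mu_y$ and $\chi_y(a)=\mu_y-a$ for $a\ge\mu_y$.

\begin{lemma}\label{lem:dual}
The function $\Lambda$ is finite and convex, and its Legendre transform is $I$, extended by $\infty$ outside $[0,\infty)^E$.
\end{lemma}

\begin{proof}
The function $\Lambda(\theta,\phi)$ is bounded below and is jointly convex in $\theta$ and $(\log\phi_x)_{x\in S}$. Hence $\Lambda$ is finite and convex. It is nondecreasing in each coordinate, so $\Lambda^*=\infty$ outside $[0,\infty)^E$.

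Let $Q$ be a flow. Put $z=\mu/\phi$ on $S$, $z=1$ on $R$, and $w(x,y)=\phi_xp_{xy}e^{\theta_{xy}}z_y$. As $(\theta,\phi)$ varies, $w$ ranges over $(0,\infty)^E$ and, independently, $z|_S$ ranges over $[1,\infty)^S$. We have $w^-(y)=z_yb_y$, and \eqref{eq:parts} gives
\begin{align*}
\langle\theta,Q\rangle-\Lambda(\theta,\phi)={}&\sum_{(x,y)\in E}Q(x,y)\log\frac{w(x,y)}{\mu_xp_{xy}}-\sum_{y\in S}\big(w^-(y)-\mu_y\big)_+-\sum_{y\in R}\big(w^-(y)-\mu_y\big)\\
&-\sum_{y\in S}\big(Q^-(y)-Q^+(y)\big)\log z_y.
\end{align*}
The supremum of the second line over $z$ is $0$ if $Q\in\mathcal D$ and $\infty$ otherwise. In the first line, fix $y$ and write $a=Q^-(y)$ and $s=w^-(y)$. For given $s$, the supremum of $\sum_xQ(x,y)\log(w(x,y)/Q(x,y))$ is $a\log(s/a)$, by the log-sum inequality. Finally,
\begin{equation*}
\sup_{s>0}\{a\log(s/a)-(s-\mu_y)_+\}=\chi_y(a),\qquad\sup_{s>0}\{a\log(s/a)-(s-\mu_y)\}=\mu_y-a.
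\end{equation*}
A reservoir with no incoming edge has $a=s=0$ and also contributes $\mu_y-a$. This gives \eqref{eq:I2}.
\end{proof}

By Lemma \ref{lem:super} and continuity in $\phi$, we have $\limsup_t t^{-1}\log\EE_\eta e^{\langle\theta,N_t\rangle}\le\Lambda(\theta)$. The Chernoff bound for compact sets \cite[Theorem 4.5.3]{DZ} and exponential tightness now give the LDP upper bound with rate function $\Lambda^*=I$. This function is convex. It is good, because it is continuous on the closed set $\mathcal D$ and the second sum in \eqref{eq:I} is bounded.

\subsection{Lower bound}

The lower bound uses neither Condition \ref{con:below} nor Condition \ref{con:stable}, a fact needed in Section \ref{sec:ldp}.

\begin{proposition}\label{prop:lower}
For every $\eta\in\NN^S$, $Q\in\mathcal D$, and $\epsilon>0$,
\begin{equation*}
\liminf_{t\to\infty}\frac1t\log\PP_\eta\big(|Q_t-Q|<\epsilon\big)\ge-I(Q).
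\end{equation*}
\end{proposition}

\begin{proof}
The flow $(\alpha_xp_{xy})$ belongs to $\mathcal D$ and is positive on $E$. By adding a small multiple of it and using the continuity of $I$ on $\mathcal D$, we may assume that $Q>0$ on $E$.

We first construct an auxiliary process on the reversed graph. Let $\bar g_y=g_y/\mu_y$ for $y\in S$ and $\bar g_y=1$ for $y\in R$, and define
\begin{equation*}
\hat p_{yx}=\frac{Q(x,y)}{Q^-(y)},\qquad\hat g_y=\hat\mu_y\bar g_y,\qquad\hat\mu_y=\begin{cases}Q^-(y)\vee\mu_y,&y\in S,\\Q^-(y),&y\in R.\end{cases}
\end{equation*}
This process satisfies Assumptions \ref{ass:rates} and \ref{ass:open}. Let $q=Q^--Q^+$ on $S$, and let $\hat\PP$ be its law when started from $\lfloor tq\rfloor$. With $u=Q^-$ we have $u\hat P=Q^+$, so Lemma \ref{lem:fluid} applies with $B=R$ and $q'=0$. Thus, in $\hat\PP$-probability, the empirical flow along $(y,x)$ tends to $Q(x,y)$, the final configuration is $o(t)$, and $t^{-1}\int_0^t\hat g_y\,ds\to Q^-(y)$.

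We next compare the two laws. Let $\omega$ be a trajectory of the original process on $[0,t]$ that leads from some $\xi$ to $\lfloor tq\rfloor$, and let $\hat\omega$ be its time reversal. The density of a trajectory, with respect to Lebesgue measure on the jump times, is the product of the rates of its jumps times the exponential of minus the integrated total rate. A jump along $(x,y)$ from $\eta'$ to $\eta''$ has rate $\bar g_x(\eta')\mu_xp_{xy}$, and its reversal has rate $\bar g_y(\eta'')\hat\mu_y\hat p_{yx}$. Moreover, $m(\eta')\bar g_x(\eta')=m(\eta'-e_x)=m(\eta'')\bar g_y(\eta'')$. Hence
\begin{equation}\label{eq:reverse}
\frac{\PP_\xi(d\omega)}{\hat\PP(d\hat\omega)}=\frac{m(\lfloor tq\rfloor)}{m(\xi)}\prod_{(x,y)\in E}\Big(\frac{\mu_xp_{xy}}{\hat\mu_y\hat p_{yx}}\Big)^{N_t(x,y)}\exp\Big\{\sum_{y\in V}\int_0^t(\hat g_y-g_y)\,ds\Big\}.
\end{equation}
Under $\hat\PP$, the logarithm of the first factor is $o(t)$ in probability. The time average of $\hat g_y-g_y$ tends to $(1-\mu_y/\hat\mu_y)Q^-(y)=(Q^-(y)-\mu_y)_+$ if $y\in S$, and equals $Q^-(y)-\mu_y$ if $y\in R$. For $y\in S$ we also have
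\begin{equation*}
Q^-(y)\log\frac{\hat\mu_y}{Q^-(y)}-\big(Q^-(y)-\mu_y\big)_+=\chi_y(Q^-(y)).
\end{equation*}
By \eqref{eq:I2}, the logarithm of \eqref{eq:reverse}, divided by $t$, therefore tends to $-I(Q)$ in $\hat\PP$-probability. It follows that for each $\delta>0$ and all large $t$,
\begin{equation*}
\sum_{|\xi|\le\delta t}\PP_\xi\big(|Q_t-Q|<\delta\big)\ge e^{-t(I(Q)+\delta)}.
\end{equation*}
The sum has polynomially many terms, so the term of some $\xi=\xi(t)$ is at least $e^{-t(I(Q)+2\delta)}$.

It remains to reach $\xi$ from $\eta$. By Assumption \ref{ass:open}, we can remove the particles of $\eta$ and bring in those of $\xi$, one at a time, using $n\le2|V|\delta t$ jumps when $t$ is large. All nonzero rates are at least some $c>0$. The probability of making exactly these jumps during $[0,\delta t]$ is thus at least $e^{-\Gamma\delta t}(c\delta t)^n/n!\ge e^{-C\delta t}$, where $C$ does not depend on $\delta$. By the Markov property, for small $\delta$ and large $t$,
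\begin{equation*}
\PP_\eta\big(|Q_{(1+\delta)t}-Q|<\epsilon\big)\ge e^{-t(I(Q)+(C+2)\delta)}.
\end{equation*}
Letting $t\to\infty$ and then $\delta\to0$ proves the proposition.
\end{proof}

The LDP is now established. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, whose moment condition follows from the Poisson domination, the SCGF exists and equals $I^*$. By Lemma \ref{lem:dual}, $I^*=\Lambda^{**}=\Lambda$. This proves Theorem \ref{thm:flow}.

\section{Proof of Theorem \ref{thm:scgf}}\label{sec:scgf}

In this section, Condition \ref{con:stable} is assumed and $\lambda\ge0$. All sets denoted by $B$ or $C$ contain $R$.

\subsection{Harmonic extensions}

Let $z^B$ and $\phi^B$ be the unique vectors with
\begin{equation*}
z^B=\zeta,\quad\phi^B=\mu/\zeta\quad\text{on }B,\qquad\quad Pz^B=z^B,\quad\phi^BP=\phi^B\quad\text{on }V\setminus B.
\end{equation*}
They are well defined, and depend monotonically on their values on $B$, because $P_S$ has spectral radius less than one. In particular, $1\le z^B\le e^\lambda$. Since $(Pz^B)_x=\sum_{y\in B}p^B_{xy}\zeta_y$ for $x\in B$,
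\begin{equation}\label{eq:bilinear}
H_B=\sum_{x\in V}\phi_x(Pz^B-z^B)_x=\sum_{y\in V}(\phi P-\phi)_y\,z^B_y\qquad\text{whenever }\phi=\mu/\zeta\text{ on }B.
\end{equation}
Define a flow $Q^B$ by $Q^B(x,y)=\phi^B_xp_{xy}z^B_y$. Its inflow minus its outflow at $x\in S$ is
\begin{equation}\label{eq:drift}
d^B_x=z^B_x(\phi^BP-\phi^B)_x-\phi^B_x(Pz^B-z^B)_x,
\end{equation}
which vanishes for $x\notin B$. Finally, let $\Sigma_B=\sum_x(z^B_x+\phi^B_x)$.

\begin{lemma}\label{lem:one}
Let $x\notin C$ and $C'=C\cup\{x\}$. Put $a=z^C_x-\zeta_x$, $c=\phi^C_x-\mu_x/\zeta_x$, and $\gamma=1-p^{C'}_{xx}$. Then $\gamma>0$, and there are $\kappa_1,\kappa_2>0$ such that
\begin{equation*}
H_{C'}-H_C=-\gamma ac,\qquad d_x^{C'}=\gamma\Big(\zeta_xc-\frac{\mu_x}{\zeta_x}a\Big),\qquad\Sigma_{C'}-\Sigma_C=-\kappa_1a-\kappa_2c.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\gamma>0$ because $R$ can be reached from $x$. Let $h$ and $k$ be equal to $1$ at $x$ and to $0$ on $C$, and satisfy $Ph=h$ and $kP=k$ outside $C'$. For $y\notin C'$, $h_y$ is the probability that the chain started from $y$ enters $C'$ at $x$. Similarly, $k_y$ is the expected number of visits to $y$ of the chain started from $x$, before it returns to $C'$. Hence $h,k\ge0$ and $(Ph)_x=(kP)_x=1-\gamma$.

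By uniqueness, $z^{C'}=z^C-ah$ and $\phi^{C'}=\phi^C-ck$. This gives the third identity, and also
\begin{equation*}
(Pz^{C'}-z^{C'})_x=\gamma a,\qquad(\phi^{C'}P-\phi^{C'})_x=\gamma c.
\end{equation*}
The second identity now follows from \eqref{eq:drift}. Applying \eqref{eq:bilinear} to both $C$ and $C'$ with $\phi=\phi^{C'}$, we get
\begin{equation*}
H_{C'}-H_C=-a\sum_y(\phi^{C'}P-\phi^{C'})_y\,h_y.
\end{equation*}
The first factor in the sum vanishes outside $C'$ and the second vanishes on $C$. Only $y=x$ contributes, which gives the first identity.
\end{proof}

The next lemma shows that some maximizer in \eqref{eq:Psi} describes a strategy that the process can follow.

\begin{lemma}\label{lem:max}
There is a set $B\subset W$ that maximizes $H_B$ over all $R\subset B\subset V$ and satisfies:
\begin{itemize}
\item[(a)] $\phi^B_xz^B_x\le\mu_x$ for $x\notin B$;
\item[(b)] $d^B_x\le0$ for $x\in S\cap A$, and $d^B_x\ge0$ for $x\in S\setminus A$.
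\end{itemize}
\end{lemma}

\begin{proof}
Since $\alpha P=\alpha$ on $S$, monotonicity shows that $\phi^C\le\kappa\alpha$ on $V$ whenever $\mu/\zeta\le\kappa\alpha$ on $C$. On $W$ we have $\mu/\zeta\le\alpha$. Outside $W$ we have $\zeta=e^\lambda$ and $\mu/\zeta\ge\alpha$.

Let $B$ be a maximizer of minimal cardinality, and suppose that $B\not\subset W$. Choose $x\in B\setminus W$ with the largest value of $\kappa=\mu_x/(\zeta_x\alpha_x)\ge1$, and apply Lemma \ref{lem:one} to $C=B\setminus\{x\}$. Then $a\le0$ because $\zeta_x=e^\lambda$, and $c\le0$ because $\phi^C\le\kappa\alpha$. Hence $H_C\ge H_B$, a contradiction. So there are maximizers contained in $W$. From now on, let $B$ be one of these with the smallest value of $\Sigma_B$.

We have $\phi^C\le\alpha$ and $z^C\le e^\lambda$ for all $C\subset W$. If $x\notin W$, then $\phi^B_xz^B_x\le\alpha_xe^\lambda\le\mu_x$ and $d^B_x=0$, as required. Now let $x\in W\cap S$, and apply Lemma \ref{lem:one} to $C=B\setminus\{x\}$. Both $C$ and $C'$ lie in $W$, and $B$ is one of them.

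Suppose that $x\in A$. Then $\mu_x/\zeta_x=\alpha_x$, so $c\le0$. If $c<0$, then $H_{C'}-H_C$ has the sign of $a$. If $c=0$, then $H_{C'}=H_C$, and $\Sigma_C-\Sigma_{C'}$ has the sign of $a$. In both cases the choice of $B$ forces $a\le0$ if $B=C$, and $a\ge0$ if $B=C'$. When $B=C$, the inequalities $a,c\le0$ give (a). When $B=C'$, the inequalities $c\le0\le a$ give $d^B_x\le0$.

Suppose that $x\notin A$. Then $\zeta_x=e^\lambda$, so $a\le0$. The same argument, with $a$ and $c$ interchanged, gives $c\le0$ if $B=C$, and $c\ge0$ if $B=C'$. This yields (a) in the first case and $d^B_x\ge0$ in the second.
\end{proof}

\subsection{Upper bound}

For $M\ge1$, let $T_M$ be the first time at which $\eta_x<M$ for all $x\in S$. Part (b) below is needed only in the appendix.

\begin{proposition}\label{prop:upper}
\begin{itemize}
\item[(a)] We have $\limsup_{t\to\infty}t^{-1}\log\EE_\pi e^{\lambda J_t}\le\max_BH_B(\lambda)$.
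\item[(b)] For every $\delta>0$, there is $M$ such that
\begin{equation*}
\limsup_{t\to\infty}\frac1t\log\EE_\pi\big[e^{\lambda J_t};\,T_M>t\big]\le\max_{B\ne R}H_B(\lambda)+\delta.
\end{equation*}
\end{itemize}
\end{proposition}

\begin{proof}
Let $H=\max_BH_B(\lambda)$ and $Y_t=\sum_{x,y}N_t(x,y)\log(\zeta_y/\zeta_x)$. By \eqref{eq:parts},
\begin{equation*}
Y_t=\lambda J_t+\sum_{x\in A\cap S}\big(\eta_x(t)-\eta_x(0)\big)\log\zeta_x.
\end{equation*}
Since $1\le\zeta_x\le\mu_x/\alpha_x$ on $A\cap S$, it follows that
\begin{equation}\label{eq:JY}
\lambda J_t\le Y_t+\sum_{x\in S}\eta_x(0)\log(\mu_x/\alpha_x).
\end{equation}

Let $B_M(\eta)=R\cup\{x\in S:\eta_x\ge M\}$. Apply \eqref{eq:mart} with $U(\eta,x,y)=\log(z^B_y/z^B_x)$, where $B=B_M(\eta)$, and denote the first term of the exponent by $Y^M_t$. Since $z^B$ is harmonic outside $B$, the integrands of the second term add up to
\begin{equation*}
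\sum_{x\in B}g_x(\eta)\,\frac{(Pz^B-z^B)_x}{\zeta_x}.
\end{equation*}
Fix $\epsilon>0$. By Assumption \ref{ass:rates} and \eqref{eq:bilinear}, there is $M_0$ such that this is at most $H_B+\epsilon$ for all $\eta$ and all $M\ge M_0$. Hence
\begin{equation}\label{eq:YM}
\EE_\eta\,e^{Y^M_t}\le e^{t(H+\epsilon)},\qquad\eta\in\NN^S,\quad M\ge M_0.
\end{equation}

We now compare $Y_t^M$ with $Y_t$. Let $K_M$ be the number of jumps up to time $t$ that change $B_M$. Split the sequence of all jumps into maximal runs on which $B=B_M(\eta(s-))$ is constant. There are at most $K_M+1$ runs. The function $\log(z^B/\zeta)$ vanishes on $B$. So by \eqref{eq:parts}, a run leading from $\eta'$ to $\eta''$ contributes
\begin{equation*}
\sum_{x\notin B}(\eta''_x-\eta'_x)\log(z^B_x/\zeta_x)
\end{equation*}
to $Y^M_t-Y_t$. Outside $B$, both $\eta'$ and $\eta''$ are at most $M$. Thus $|Y^M_t-Y_t|\le c_0M(K_M+1)$, where $c_0=1+\lambda|S|$.

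A single jump changes $B_M$ for at most two values of $M$, so $\sum_MK_M\le2|N_t|$. Choose $M_1$ with $\sum_{M=M_0}^{M_1}1/M\ge2c_0/\epsilon$. Then every trajectory has some $M\in[M_0,M_1]$ with $c_0MK_M\le\epsilon|N_t|$. Together with \eqref{eq:YM}, this gives
\begin{equation*}
\sup_\eta\EE_\eta\,e^{Y_t-\epsilon|N_t|}\le M_1e^{c_0M_1}e^{t(H+\epsilon)}.
\end{equation*}
Let $\sigma\in(0,1)$. By H\"older's inequality,
\begin{equation*}
\EE_\eta\,e^{\sigma Y_t}\le\big(\EE_\eta\,e^{Y_t-\epsilon|N_t|}\big)^\sigma\big(\EE_\eta\,e^{\epsilon\sigma|N_t|/(1-\sigma)}\big)^{1-\sigma}.
\end{equation*}
Moreover, $\sum_\eta\pi(\eta)\prod_{x\in S}(\mu_x/\alpha_x)^{\sigma\eta_x}<\infty$ by \eqref{eq:m}. Using \eqref{eq:JY} and the Poisson domination, we obtain
\begin{equation*}
\limsup_{t\to\infty}\frac1t\log\EE_\pi\,e^{\sigma\lambda J_t}\le\sigma(H+\epsilon)+(1-\sigma)\Gamma\big(e^{\epsilon\sigma/(1-\sigma)}-1\big).
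\end{equation*}
Apply this with $\lambda/\sigma$ in place of $\lambda$. Each $H_B$ is continuous in $\lambda$, so (a) follows by taking $\sigma$ close to one and then $\epsilon$ small.

On the event $\{T_{M_1}>t\}$, we have $B_M(\eta(s))\ne R$ for all $s\le t$ and $M\le M_1$. Hence \eqref{eq:YM}, restricted to this event, holds with $\max_{B\ne R}H_B$ in place of $H$. The rest of the argument is unchanged and gives (b).
\end{proof}

\subsection{Lower bound}

Let $B$ be the set given by Lemma \ref{lem:max}, and drop the superscript $B$ from $z$, $\phi$, $Q$, and $d$. Multiply the rate of each jump along $(x,y)$ by $z_y/z_x$. The result is the zero-range process with
\begin{equation*}
\tilde g_x=g_x\frac{(Pz)_x}{z_x},\qquad\tilde\mu_x=\mu_x\frac{(Pz)_x}{z_x},\qquad\tilde p_{xy}=\frac{p_{xy}z_y}{(Pz)_x}.
\end{equation*}
Let $u_x=\phi_x(Pz)_x$, so that $u_x\tilde p_{xy}=Q(x,y)$. Then $u=\tilde\mu$ on $B$, and $u\le\tilde\mu$ outside $B$ by Lemma \ref{lem:max}(a). Fix $\delta>0$, and put $q_x=(-d_x)_++\delta$ for $x\in B\cap S$ and $q_x=0$ for $x\notin B$. Lemma \ref{lem:fluid} applies to the new process with $q'=q+d$.

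Let $\tilde\PP$ be the law of the new process started from $\lfloor tq\rfloor$. In $\tilde\PP$-probability, we have $Q_t\to Q$, and the time averages of $\tilde g_x$ and $g_x$ tend to $\phi_x(Pz)_x$ and $\phi_xz_x$. By \eqref{eq:mart} and \eqref{eq:bilinear},
\begin{equation}\label{eq:density}
\frac1t\log\frac{d\tilde\PP}{d\PP_{\lfloor tq\rfloor}}\to\sum_{x,y}Q(x,y)\log\frac{z_y}{z_x}-H_B.
\end{equation}
Apply \eqref{eq:parts} with $v_x=\log z_x-\lambda1_{\{x\notin A\}}$. This function vanishes on $R$ and on $B\setminus A$. It equals $\log(\mu_x/\alpha_x)$ on $B\cap S\cap A$, because $B\subset W$. Since $d=0$ outside $B$, Lemma \ref{lem:max}(b) gives
\begin{equation}\label{eq:gauge}
\sum_{x,y}Q(x,y)\log\frac{z_y}{z_x}=\lambda j_A(Q)-\beta,\qquad\text{where}\quad\beta=\sum_{x\in S}(-d_x)_+\log\frac{\mu_x}{\alpha_x}.
\end{equation}
Combining \eqref{eq:density} and \eqref{eq:gauge} with $J_t/t\to j_A(Q)$, we get
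\begin{equation*}
\liminf_{t\to\infty}\frac1t\log\EE_{\lfloor tq\rfloor}\,e^{\lambda J_t}\ge H_B+\beta.
\end{equation*}
On the other hand, \eqref{eq:m} gives $t^{-1}\log\pi(\lfloor tq\rfloor)\to-\beta-O(\delta)$. Letting $\delta\to0$, we conclude that $\liminf_tt^{-1}\log\EE_\pi e^{\lambda J_t}\ge H_B$. Together with Proposition \ref{prop:upper}(a), this proves Theorem \ref{thm:scgf}.

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

By Theorem \ref{thm:scgf}, $\Psi$ exists and is finite on $\RR$. Part (a) and the goodness of $\Psi^*$ thus follow from the G\"artner--Ellis theorem \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ}. For (b), let $A\subset R$. We have to prove \eqref{eq:local} for every $j\in\RR$.

Let $I_A(j)=\inf\{I(Q):j_A(Q)=j\}$. The function $I$ depends only on $\mu$ and $P$, and Lemma \ref{lem:dual} does not use Condition \ref{con:below}. Hence $I_A$ is convex and has compact level sets. Since $\PP_\pi\ge\pi(0)\PP_0$, Proposition \ref{prop:lower} gives \eqref{eq:local} with $I_A(j)$ in place of $\Psi^*(j)$. In particular, $I_A\ge0$. The function $I$ vanishes at the flow $(\alpha_xp_{xy})$, so $I_A$ vanishes at the current $\bar j$ of this flow. By convex duality,
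\begin{equation}\label{eq:IA}
I_A(j)=\sup_{\lambda\ge0}\{\lambda j-I_A^*(\lambda)\},\qquad j\ge\bar j.
\end{equation}

Fix $\lambda\ge0$, let $B$ be given by Lemma \ref{lem:max}, and again drop the superscript $B$. Since $A\cap S=\emptyset$, we have $d\ge0$. Thus $Q\in\mathcal D$, and $\beta=0$ in \eqref{eq:gauge}. For $(x,y)\in E$,
\begin{equation*}
\log\frac{Q(x,y)}{\mu_xp_{xy}}=\log\frac{z_y}{z_x}+\log\frac{\phi_xz_x}{\mu_x}.
\end{equation*}
The last term is zero for $x\in B$, while $\phi_xz_x=Q^+(x)=Q^-(x)\le\mu_x$ for $x\notin B$. Also, $\sum_{x\in B}(Q^+(x)-\mu_x)=H_B$ by \eqref{eq:bilinear}. Therefore
\begin{equation*}
\sum_{(x,y)\in E}\Phi\big(Q(x,y),\mu_xp_{xy}\big)=\lambda j_A(Q)-H_B+\sum_{x\notin B}\Phi\big(Q^-(x)\wedge\mu_x,\mu_x\big).
\end{equation*}
Since $\Phi\ge0$, it follows that $I(Q)\le\lambda j_A(Q)-\Psi(\lambda)$, and hence $I_A^*(\lambda)\ge\Psi(\lambda)$. By \eqref{eq:IA}, $I_A(j)\le\Psi^*(j)$ for $j\ge\bar j$. This proves \eqref{eq:local} for such $j$.

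For $j\le\bar j$, apply what has just been proved to the time reversal of the stationary process. That process also satisfies Assumptions \ref{ass:rates} and \ref{ass:open} and Condition \ref{con:stable}. Its current across the same cut has the law of $-J_t$, so it has mean $-\bar jt$ and SCGF $\Psi(-\lambda)$. The lower bound at $-j\ge-\bar j$ for the reversed process is exactly \eqref{eq:local} at $j$. This proves Theorem \ref{thm:ldp}.

\appendix

\section{Non-convexity for an internal current}\label{app}

We prove Proposition \ref{prop:nonconvex}, in the notation of Section \ref{sec:two}. The idea is to use different Chernoff bounds according to whether or not the system is ever nearly empty.

Since $j$ is a subgradient of $\Psi$ at $\lambda_c$, we have $\Psi^*(j)=\lambda_cj-h_0(\lambda_c)=\lambda_cj-h_2(\lambda_c)$. Because $h_0'(\lambda_c)<j<h_2'(\lambda_c)$, we can choose $\log2<\lambda_2<\lambda_c<\lambda_0<\log4$ and $\delta>0$ such that $h_1(\lambda_2)\le h_2(\lambda_2)$ and
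\begin{equation}\label{eq:choice}
\lambda_ij-h_i(\lambda_i)\ge\Psi^*(j)+2\delta,\qquad i=0,2.
\end{equation}
By Proposition \ref{prop:upper}(b), there is $M$ such that, with $T=T_M$,
\begin{equation}\label{eq:never}
\limsup_{t\to\infty}\frac1t\log\EE_\pi\big[e^{\lambda_2J_t};\,T>t\big]\le h_2(\lambda_2)+\delta.
\end{equation}

We turn to the event $\{T\le t\}$. Write $w=e^{\lambda_0}$ and $h=h_0(\lambda_0)$, and let $C$ denote constants that do not depend on time. In Lemma \ref{lem:super}, take $\theta_{12}=-\theta_{21}=\lambda_0$, all other coordinates of $\theta$ zero, and
\begin{equation*}
\phi_1=\frac{2+w^{-1}}3,\qquad\phi_2=\frac{2+w}3.
\end{equation*}
Both numbers are less than $2$, since $1<w<4$. One checks that $b_1=\phi_1$, $b_2=\phi_2$, and $\Lambda(\theta,\phi)=(\phi_1+\phi_2)/2-1=h$. Hence
\begin{equation}\label{eq:small}
\EE_\xi\,e^{\lambda_0J_s}\le Ce^{sh},\qquad s\ge0,\quad\xi_1,\xi_2<M.
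\end{equation}
Start from any such $\xi$ and consider a time interval of length between $1$ and $2$. With probability bounded below, all particles leave through the adjacent reservoirs during this interval and no other jump occurs. So for each integer $n\ge0$,
\begin{equation*}
\EE_\pi\big[e^{\lambda_0J_T};\,n\le T<n+1\big]\le C\,\EE_\pi\big[e^{\lambda_0J_{n+2}};\,\eta(n+2)=0\big]=C\pi(0)\,\EE_0\,e^{-\lambda_0J_{n+2}},
\end{equation*}
where the equality is due to reversibility. By mirror symmetry and \eqref{eq:small}, the right side is at most $Ce^{nh}$. The strong Markov property at $T$ and \eqref{eq:small} now give
\begin{equation}\label{eq:visit}
\EE_\pi\big[e^{\lambda_0J_t};\,T\le t\big]\le C(t+1)e^{th}.
\end{equation}
By \eqref{eq:choice}, \eqref{eq:never}, \eqref{eq:visit}, and Chebyshev's inequality on each of the two events,
\begin{equation*}
\limsup_{t\to\infty}\frac1t\log\PP_\pi\big(|J_t/t-j|<\epsilon\big)\le-\Psi^*(j)-\delta+\lambda_0\epsilon.
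\end{equation*}
This proves the first assertion. If an LDP held with a convex rate function, then that function would be good by exponential tightness, and it would equal $\Psi^*$ by Varadhan's lemma and convex duality. This would contradict the first assertion.

\end{document}
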